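\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\lambar}{\overline{\Lambda}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\veps}{\varepsilon}
\newcommand{\topr}{\stackrel{\mathrm{P}}{\longrightarrow}}
\newcommand{\todr}{\stackrel{\mathrm{D}}{\longrightarrow}}
\newcommand{\eqdr}{\stackrel{\mathrm{D}}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\dto}{\downarrow}
\newcommand{\tr}{{}^{(r)}}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}\ }

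\begin{document}
\title{\bf Small Time Convergence of Trimmed L\'evy Processes under Nonlinear Norming: Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a real L\'evy process of infinite activity, and let $\tr X_t$ be $X_t$ with its $r$ largest jumps in modulus removed. We find all $X$, and all nonincreasing functions $g$, for which $t\,g(|\tr X_t|)$ has a limit distribution on $(0,\infty)$ as $t\dto0$. There are just two possibilities. Either $X$ is attracted without centering to a strictly stable law, and $g$ inverts the norming function; or $X$ has bounded variation, no drift and a slowly varying tail function $\pibar$, and $g$ is asymptotically proportional to $\pibar$. In both cases the convergence is functional and holds jointly for all $r$. This removes an almost sure hypothesis from a theorem of Maller and Schindler, extends their theorem from subordinators to general L\'evy processes, and proves its converse. The method also gives a converse to Darling's theorem for trimmed random walks with steps of either sign.
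\end{abstract}

\section{Introduction}\label{s1}
A random walk whose steps have a slowly varying tail has no nondegenerate limit under affine norming. Darling (1952) found the right substitute: evaluate the tail function at the $n$th partial sum and multiply by $n$. The result is asymptotically exponential. Watanabe (1980) and Kasahara (1986) proved process versions, with an extremal process in the limit. The same limits arise from the $\alpha$th power of an $\alpha$-stable variable or process as $\alpha\dto0$; see Cressie (1975) and the result of Kotani reported in Kasahara (1986).

At small times, subordinators with a logarithmic tail were treated by Bar-Lev, L\"opker and Stadje (2012) and by Kella and L\"opker (2013). Foucart and Yuan (2023) have a related large time result. The work closest to ours is Maller and Schindler (2019). They take a driftless subordinator $X$ whose canonical measure has a tail $\pibar$ regularly varying at $0$ with index $-\alpha\in(-1,0]$, and remove its $r$ largest jumps to get $\tr X$. Their Theorem 2.1 states that
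\begin{equation}\label{MS}
\Big(\frac1{t\pibar(\tr X_{t\lambda})}\Big)_{0<\lambda\le1}
\end{equation}
converges in the Skorohod $J_1$ topology as $t\dto0$. For $\alpha>0$ the limit is the $\alpha$th power of a trimmed stable subordinator. For $\alpha=0$ it is the process of $(r+1)$th largest jumps of a Cauchy process, but here they assume in addition that
\begin{equation}\label{as}
\lim_{t\dto0}\ \tr X_t/\Delta X_t^{(r+1)}=1\quad\text{a.s.},
\end{equation}
where $\Delta X_t^{(r+1)}$ is the largest remaining jump. They also ask whether there is a version for general L\'evy processes.

We show that \eqref{as}, which slow variation does not imply, can be dropped, and that jumps of both signs can be allowed. Most of the paper is then devoted to the converse. Convergence at one time point, for one value of $r$, and with an arbitrary monotone function in place of $\pibar$, already determines both the class of the process and the function.

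Several converses are known in neighbouring problems. Under affine norming, convergence of a trimmed sum implies convergence of the untrimmed one. This is due to Kesten (1993) for random walks and to Fan (2015) for L\'evy processes at $0$. Kevei and Mason (2014) characterise convergence of $\tr X_t/\Delta X_t^{(r+1)}$ for subordinators. For an untrimmed subordinator our question becomes one about passage times, and belongs with the converse part of the Darling--Kac theorem; see Section 8.11 of Bingham, Goldie and Teugels (1987). In our setting the transformation is unknown, so there need be no linear norming under which the process is tight. Moreover only the modulus of the process is observed, and large jumps of opposite signs may cancel.

\section{Notation and Statement of Results}\label{s2}
Let $X=(X_t)_{t\ge0}$ be a real L\'evy process with Gaussian variance $\sigma^2$ and canonical measure $\Pi$. Put
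\[
\pibar(x):=\Pi\{y:|y|>x\},\qquad Q(u):=\inf\{x>0:\pibar(x)\le u\}.
\]
We generate the jumps from a unit rate Poisson process on $(0,\infty)^2$. A point $(s,u)$ produces at time $s$ a jump of modulus $Q(u)$, possibly zero. Given the moduli, the signs are chosen independently, with the probabilities prescribed by $\Pi$. We call $u$ the \emph{mark} of the jump. Let $U_t^{(i)}$ be the $i$th smallest mark up to time $t$, and $\Delta X_t^{(i)}$ the corresponding jump. Thus the jumps are ordered by modulus, with ties broken at random. For $r\in\N_0:=\{0,1,\ldots\}$ the trimmed process is
\[
\tr X_t:=X_t-\sum_{i=1}^r\Delta X_t^{(i)}.
\]

Two kinds of small time behaviour will occur.
\begin{itemize}
\item[$(D_0)$] $X$ has bounded variation and zero drift, and $\pibar$ is slowly varying at $0$.
\item[$(D_\alpha)$] (for $0<\alpha\le2$) There are $b_t>0$ such that $X_t/b_t\todr S_\alpha(1)$ as $t\dto0$, where $S_\alpha$ is a strictly $\alpha$-stable L\'evy process, not identically zero. Brownian motion and linear drifts are allowed.
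\end{itemize}
Theorem 2 of Ivanovs (2018) expresses $(D_\alpha)$, $\alpha>0$, in terms of the triplet of $X$. Under this condition $b$ is regularly varying with index $1/\alpha$, and $X_{t\cdot}/b_t\todr S_\alpha$ in $\D[0,1]$; see Section 3 of that paper. When $S_\alpha$ has jumps we scale $b$ so that the two-sided tail of $S_\alpha$ is $x^{-\alpha}$. Then $t\pibar(b_tx)\to x^{-\alpha}$. When $S_\alpha$ has no jumps, $t\pibar(b_tx)\to0$.

Throughout, $g:(0,\infty)\to[0,\infty)$ is nonincreasing and $g(0):=\infty$. Call $g$ \emph{admissible} if $g(x)\sim\pibar(x)$ as $x\dto0$ in case $(D_0)$, or if $tg(b_t)\to1$ as $t\dto0$ in case $(D_\alpha)$, $\alpha>0$. Admissible functions exist, by asymptotic inversion of $b$. Define
\[
Z_{r,t}(\lambda):=\frac1{t\,g(|\tr X_{t\lambda}|)},\qquad 0\le\lambda\le1 .
\]
If $g$ is discontinuous and $X$ is not monotone, $Z_{r,t}$ need not be c\`adl\`ag. We therefore say that it converges in the $J_1$ topology if its uniform distance from some $J_1$-convergent family tends to $0$ in probability. For c\`adl\`ag processes such as \eqref{MS} this is the usual notion.

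Finally, let $\xi$ be a Cauchy process with canonical measure $x^{-2}\rmd x\,{\bf 1}_{\{x>0\}}$, and let $\Delta\xi_\lambda^{(i)}$ be its $i$th largest jump up to time $\lambda$.

\begin{thm}\label{th1}
Let $X$ be a real L\'evy process with $\pibar(0+)=\infty$, and let $g$ be nonincreasing. The following are equivalent.
\begin{itemize}
\item[{\rm(a)}] For some $r\in\N_0$, $t\,g(|\tr X_t|)$ converges in distribution as $t\dto0$ to a random variable with values in $(0,\infty)$.
\item[{\rm(b)}] The convergence in {\rm(a)} holds for every $r\in\N_0$.
\item[{\rm(c)}] $X$ satisfies $(D_\alpha)$ for some $\alpha\in[0,2]$, and $g$ is a positive multiple of an admissible function.
\end{itemize}
For admissible $g$ the following convergences in distribution hold in the $J_1$ topology, as processes in $\lambda\in[0,1]$, jointly for all $r\in\N_0$:
\begin{equation}\label{diagram}
\begin{array}{ccc}
Z_{r,t}(\lambda)\ \text{under }(D_\alpha),\ \alpha>0&&Z_{r,t}(\lambda)\ \text{under }(D_0)\\[2mm]
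\Big\downarrow{\scriptstyle\,t\dto0}&&\Big\downarrow{\scriptstyle\,t\dto0}\\[3mm]
|\tr S_\alpha(\lambda)|^\alpha&\xrightarrow{\quad\alpha\dto0\quad}&\Delta\xi_\lambda^{(r+1)}
\end{array}
\end{equation}
The horizontal arrow refers to strictly stable processes with two-sided tail $x^{-\alpha}$ and arbitrary skewness.
\end{thm}

Take $g=\pibar$. By Theorem 2(iii) of Ivanovs (2018), a subordinator satisfies $(D_\alpha)$ with a limit having jumps exactly when $0<\alpha<1$, the drift is zero, and $\pibar$ is regularly varying with index $-\alpha$. So Theorem \ref{th1} has the following consequence.

\begin{cor}\label{cor}
Assume $\pibar(0+)=\infty$ and fix $r\in\N_0$. Then $t\pibar(|\tr X_t|)$ has a limit distribution on $(0,\infty)$ if and only if $(D_0)$ holds, or $(D_\alpha)$ holds with a limit having jumps. For a subordinator this is the case if and only if the drift is zero and $\pibar$ is regularly varying at $0$ with index in $(-1,0]$. The process \eqref{MS} then converges as in \eqref{diagram}.
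\end{cor}

\noindent{\bf Remarks.}\ (i) Condition $(D_0)$ involves no balance between positive and negative jumps. In this case the convergence is even uniform in $r$; see Theorem \ref{th4}.

(ii) For $\alpha>0$, in contrast, convergence of the modulus alone forces the positive and negative tails to be balanced.

(iii) A linear centering can be absorbed into $X$. We do not consider other centering functions.

(iv) Sections \ref{s3}--\ref{s5} prove \eqref{diagram} and (c)$\Rightarrow$(b). Section \ref{s6} proves (a)$\Rightarrow$(c), and Section \ref{s7} carries this implication over to large times.

\section{Convergence as $t\dto0$, Case $\alpha\in(0,2]$}\label{s3}
The lefthand arrow in \eqref{diagram} is obtained as in Maller and Schindler (2019), from the continuity of trimming. That continuity is due to Buchmann, Ipsen and Maller (2017), and we include a proof of the form we need.

\begin{lemma}\label{cont}
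Let $\omega_n\to\omega$ in $\D[0,1]$, where the nonzero jumps of $\omega$ have distinct moduli. Then $\tr\omega_n\to\tr\omega$ for all $r$, with the same time changes, however ties in $\omega_n$ are broken.
\end{lemma}

\pf{Lemma \ref{cont}}
Trimming commutes with time changes, so we may assume uniform convergence. Let $\veps>0$ not be the modulus of a jump of $\omega$. For large $n$ the jumps of $\omega_n$ and $\omega$ of modulus above $\veps$ occur at the same finitely many times and have the same order, and their sizes converge. The other jumps contribute at most $r\veps$ to each sum removed. Hence $\limsup_n\sup_\lambda|\tr\omega_n(\lambda)-\tr\omega(\lambda)|\le2r\veps$.\halmos

\medskip
The next identity is a convenient form of the representation of trimmed processes in Buchmann, Fan and Maller (2016). Write $U_t:=U_t^{(1)}$, so that $tU_t$ is a unit exponential variable.

\begin{lemma}\label{tilt}
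For every L\'evy process $X$, every $t>0$ and every Borel set $B$,
\begin{equation}\label{eq:tilt}
\PP(\tr X_t\in B)=\frac1{r!}\,\EE\big[(tU_t)^r;\,X_t\in B\big].
\end{equation}
\end{lemma}

\pf{Lemma \ref{tilt}}
Given $U_t^{(r+1)}=u$, the variable $\tr X_t$ is the sum of a jump with mark $u$ and an independent copy of $X_t$ from which the jumps with marks below $u$ have been subtracted. This conditional law does not involve $r$, and $tU_t^{(r+1)}$ has density $v^re^{-v}/r!$. Comparison with the case $r=0$ gives \eqref{eq:tilt}.\halmos

\begin{thm}\label{th3}
Assume $(D_\alpha)$ with $\alpha>0$, and let $g$ be admissible. Then $Z_{r,t}\todr|\tr S_\alpha|^\alpha$ as $t\dto0$, jointly in $r$, and $\tr S_\alpha(1)\ne0$ a.s.
\end{thm}

\pf{Theorem \ref{th3}}
Almost every path of $S_\alpha$ satisfies the hypothesis of Lemma \ref{cont}. So $\tr X_{t\cdot}/b_t\todr\tr S_\alpha$, jointly in $r$. Since $g$ is monotone, $tg(b_t)\to1$ and $b$ is regularly varying,
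\begin{equation}\label{gy}
1/(tg(b_ty))\to y^\alpha,\qquad y\ge0.
\end{equation}
By monotonicity this holds locally uniformly in $y$. Hence the uniform distance between $Z_{r,t}$ and $|\tr X_{t\cdot}/b_t|^\alpha$ tends to $0$ in probability. The last assertion follows from \eqref{eq:tilt}.\halmos

\section{Convergence as $t\dto0$, Case $\alpha=0$}\label{s4}
For each $t$ the points $(s/t,tu)$ again form a unit rate Poisson process. So the array $(1/(tU^{(r+1)}_{t\lambda}))_{r,\lambda}$, taken as $0$ at $\lambda=0$, has exactly the law of $(\Delta\xi_\lambda^{(r+1)})_{r,\lambda}$. The righthand arrow in \eqref{diagram} is therefore contained in the following theorem.

\begin{thm}\label{th4}
Assume $(D_0)$, and let $g$ be admissible. Then
\[
\sup_{r\in\N_0}\ \sup_{0\le\lambda\le1}\Big|Z_{r,t}(\lambda)-\frac1{tU_{t\lambda}^{(r+1)}}\Big|\topr0,\quad\text{as }t\dto0.
\]
\end{thm}

We represent the process by a Poisson series, as Kasahara (1986) does in the stable case, and apply a deterministic lemma.

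\begin{lemma}\label{det}
Let $0<\Gamma_1<\Gamma_2<\cdots\to\infty$. Let $a_{i,t}$ be real numbers, and let $\phi_t:[0,\infty)\to[0,\infty]$ be nondecreasing. Suppose that for all $i\in\N$ and $y>0$, as $t\dto0$,
\begin{equation}\label{dethyp}
\sum_{j>i}|a_{j,t}|/|a_{i,t}|\to0\quad\text{and}\quad\phi_t(y|a_{i,t}|)\to1/\Gamma_i .
\end{equation}
Then, with $1/\Gamma_{\min\emptyset}:=0$,
\[
\sup_{A\subseteq\N}\Big|\phi_t\Big(\Big|\sum_{j\in A}a_{j,t}\Big|\Big)-\frac1{\Gamma_{\min A}}\Big|\to0.
\]
\end{lemma}

\pf{Lemma \ref{det}}
Fix $N$, and take $t$ so small that the first expression in \eqref{dethyp} is at most $1/2$ for all $i\le N$. If $\min A=i\le N$, the modulus of the sum lies between $|a_{i,t}|/2$ and $3|a_{i,t}|/2$. So the difference tends to $0$ uniformly over such $A$. For all other $A$ the modulus of the sum is at most $|a_{N,t}|$, so both terms lie in $[0,1/\Gamma_N+o(1)]$. Now let $N\to\infty$.\halmos

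\pf{Theorem \ref{th4}}
Let $\Gamma_i$ be the points of a unit rate Poisson process on $(0,\infty)$, and let $T_i$ be independent uniform variables on $(0,1)$. For each $t$ we can realise $X_{t\lambda}$, $0\le\lambda\le1$, as $\sum_{T_i\le\lambda}a_{i,t}$, where $a_{i,t}=\pm Q(\Gamma_i/t)$ has mark $\Gamma_i/t$. Then $\tr X_{t\lambda}$ is the sum over the set $A$ obtained from $\{i:T_i\le\lambda\}$ by deleting its $r$ smallest elements, and $tU_{t\lambda}^{(r+1)}=\Gamma_{\min A}$. It suffices to check \eqref{dethyp} a.s., with $\phi_t=1/(tg)$.

We have $\pibar(Q(v))\le v<\pibar(Q(v)/2)$. By slow variation, $\pibar(yQ(v))\sim v$ as $v\to\infty$, for every $y>0$. This is the second part of \eqref{dethyp}. It also shows that $Q(cv)/Q(v)\to0$ for every $c>1$. In particular $Q(2v)\le Q(v)/4$ for large $v$, so $Q(w)\le4(v/w)^2Q(v)$ for large $v$ and all $w\ge v$. Since $\sum_j\Gamma_j^{-2}<\infty$ a.s., dominated convergence gives the first part.\halmos

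\medskip\noindent{\bf Remark.}\ Condition \eqref{as} is a real restriction. It fails, for every $r$, for the driftless subordinator with $\pibar(x)=\exp\sqrt{\log(1/x)}$, $0<x<1$. Here $Q(u)=\exp(-\log^2u)$ for $u>1$.

Let $B_k$ be the event that $(2^{-k-1},2^{-k}]\times(2^k,2^{k+1}]$ contains exactly $r+2$ Poisson points, and that the ratio of their two largest marks is at most $1+1/k$. The $B_k$ are independent, and $\PP(B_k)$ is of exact order $1/k$. Let $A_k\subseteq B_k$ require also that $(0,2^{-k}]\times(0,2^{k+1}]$ contains no other point. Then $\PP(A_k)=e^{-3/2}\PP(B_k)$, so $\PP(A_j\cap A_k)\le e^3\PP(A_j)\PP(A_k)$ for $j\ne k$. By the Kochen--Stone lemma, infinitely many $A_k$ occur with positive probability. On $A_k$, at $t=2^{-k}$, we have $\Delta X_t^{(r+2)}\ge\Delta X_t^{(r+1)}/16$, so the ratio in \eqref{as} is at least $17/16$.

\section{Convergence of the Trimmed Stable as $\alpha\dto0$}\label{s5}
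Let $\alpha<1$. A strictly stable process with two-sided tail $x^{-\alpha}$ can be realised as $S_\alpha(\lambda)=\sum_{T_i\le\lambda}\pm\Gamma_i^{-1/\alpha}$. Apply Lemma \ref{det} with $\alpha$ in the role of $t$ and $\phi_\alpha(y)=y^\alpha$. Both parts of \eqref{dethyp} hold a.s.: $\sum_{j>i}(\Gamma_i/\Gamma_j)^{1/\alpha}\to0$ by dominated convergence, and $y^\alpha/\Gamma_i\to1/\Gamma_i$. Hence, whatever the signs,
\[
\sup_{r\in\N_0}\ \sup_{0\le\lambda\le1}\big||\tr S_\alpha(\lambda)|^\alpha-\Delta\xi_\lambda^{(r+1)}\big|\to0\quad\text{a.s.},
\]
where $\xi$ has jumps $1/\Gamma_i$ at times $T_i$. This completes the proof of \eqref{diagram}, and of (c)$\Rightarrow$(b).\halmos

\section{Necessity of the Conditions}\label{s6}
Throughout this section $r$ is fixed, and we assume
\begin{equation}\label{hyp}
t\,g(|\tr X_t|)\todr Y\in(0,\infty),\quad\text{as }t\dto0.
\end{equation}
Write $F(y)=\PP(Y\le y)$ and $\Fbar=1-F$. We magnify $X$ along a subsequence and obtain a limit for which \eqref{hyp} becomes an identity valid at \emph{all} times. The behaviour of this identity at large times forces $g$ to be regularly varying. A Fourier argument then recovers the signs of the jumps.

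\subsection{Subsequential limits}
Take triplets relative to a continuous, odd, compactly supported function $\tau$ with $\tau(y)=y$ on $[-1,1]$. Let $\gamma_x$ be the first component of the triplet of $X/x$, and put
\[
h(x):=|\gamma_x|+\frac{\sigma^2}{x^2}+\int\Big(1\wedge\frac{y^2}{x^2}\Big)\Pi(\rmd y)\ \ge\ \pibar(x).
\]
Given $x_n\to0$, let $t_n:=1/h(x_n)\to0$, and set
\[
X^n_t:=X_{t_nt}/x_n,\qquad W_t^n:=\tr X^n_t.
\]
The triplet of $X^n$ satisfies $|\gamma^n|+\sigma_n^2+\int(1\wedge y^2)\Pi_n(\rmd y)=1$. By Helly's theorem there is a subsequence along which $\gamma^n\to\gamma_L$,
\[
\sigma_n^2\delta_0+(1\wedge y^2)\Pi_n(\rmd y)\ \to\ \sigma_L^2\delta_0+(1\wedge y^2)\Pi_L(\rmd y)+\kappa\delta_\infty
\]
weakly on $\R\cup\{\infty\}$, and
\[
t_ng(x_nx)\to f(x)\in[0,\infty]\quad\text{for every }x>0.
\]
Let $L$ be the L\'evy process with triplet $(\gamma_L,\sigma_L^2,\Pi_L)$. We call $(L,\kappa,f)$ a \emph{limit}. Note that $\kappa=1$ if $L\equiv0$. Put $\lambar:=\kappa+\pibar_L$, so that $\pibar_n\to\lambar$ at continuity points.

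Choose $M_n\to\infty$ so slowly that $\pibar_n(M_n)\to\kappa$, and call a jump of $X^n$ \emph{remote} if its modulus exceeds $M_n$. Let $L^n$ be $X^n$ without its remote jumps. It is independent of them. Convergence of the characteristics gives $L^n\todr L$ in the $J_1$ topology (Jacod and Shiryaev (2003), VII.2.9 and VII.3.6). Together with \eqref{eq:tilt} this shows that, for open $O$,
\begin{equation}\label{pos}
\PP(L_t\in O)>0\ \Rightarrow\ \liminf_n\PP(X^n_t\in O)>0\ \Rightarrow\ \liminf_n\PP(W^n_t\in O)>0.
\end{equation}

Put $p_n(t,x):=\PP(|W^n_t|\le x)$. By \eqref{hyp} and the monotonicity of $g$,
\begin{equation}\label{sand}
\Fbar(tf(x))\le\liminf_np_n(t,x)\le\limsup_np_n(t,x)\le\PP(Y\ge tf(x)).
\end{equation}
So for each $x$ we have $p_n(t,x)\to\Fbar(tf(x))$ for all but countably many $t$. As $F$ is right-continuous, the exceptional $t$ do not affect the estimates below, and we usually ignore them.

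The first part of the next lemma compares the trimmed process with its largest remaining jump, an idea used by Kesten (1993) and Fan (2015).

\begin{lemma}\label{small}
Let $(L,\kappa,f)$ be a limit.

{\rm(i)} At each continuity point $x$ of $\lambar$, as $t\dto0$,
\[
F(tf(x))=\frac{(t\lambar(x))^{r+1}}{(r+1)!}+o(t^{r+1}).
\]
In particular $f$ is finite.

{\rm(ii)} If $L\not\equiv0$, then $f$ is not constant on any half-line $[a,\infty)$. In particular $f>0$.
\end{lemma}

\pf{Lemma \ref{small}}
(i) Fix $\veps\in(0,1)$, and let $A^n$ be $X^n$ without its jumps of modulus above $\veps$. The mean and variance of $A_1^n$ are bounded in $n$. So Doob's inequality gives $\PP(\sup_{s\le t}|A_s^n|>\veps)\le Ct$, with $C$ independent of $n$ and $t$. By the strong Markov property,
\[
\PP(|A^n_t|>2(r+2)\veps)\le(Ct)^{r+2}.
\]
The probability of more than $r+1$ jumps of modulus above $\veps$ is also $O(t^{r+2})$, uniformly in $n$. Outside these two events, $|W_t^n|$ differs from the $(r+1)$th largest jump modulus by at most $(3r+5)\veps$. That modulus exceeds $y$ with probability $(t\pibar_n(y))^{r+1}/(r+1)!+O(t^{r+2})$. Let $n\to\infty$, then $t\dto0$, then $\veps\dto0$.

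(ii) For all large $t$ we have $\PP(|L_t|>a)>0$. Choose such a $t$ which is not exceptional for $a$, and then $x$ with $\PP(a<|L_t|<x)>0$. By \eqref{pos} and \eqref{sand}, $f(x)\ne f(a)$.\halmos

\subsection{Regular variation of $g$}
\begin{Prop}\label{RV}
Under \eqref{hyp}, $g$ is regularly varying at $0$ with some index $-\alpha\le0$.
\end{Prop}

It suffices to show that every limit has $f(x)=f(1)x^{-\alpha}$, with $0<f(1)<\infty$ and the same $\alpha$.

\medskip\noindent{\bf Case A: every limit has $\lambar\equiv0$.}\
Then $L$ is a Brownian motion with drift, $L\not\equiv0$, and $W_t^n\todr L_t$ by Lemma \ref{cont}. So $F(tf(x))=\PP(|L_t|>x)$ for all but countably many $t$. If $\sigma_L=0$, this shows that $Y$ is a constant $y$ and that $f(x)=y|\gamma_L|/x$. If $\sigma_L>0$, then $Y$ is not constant, and letting $t\dto0$ gives
\[
\lim_{y\dto0}y\log F(y)=-x^2f(x)/(2\sigma_L^2).
\]
Hence $x^2f(x)$ is constant. Proposition \ref{RV} follows in this case, with $\alpha=1$ or $2$ according as $Y$ is constant or not.

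\medskip\noindent{\bf Case B: some limit has $\lambar\not\equiv0$.}\
By Lemma \ref{small}(i), $F(y)/y^{r+1}$ has a limit in $(0,\infty)$ as $y\dto0$. Applying the same lemma again, we find $c_0\in(0,\infty)$ such that \emph{every} limit satisfies
\begin{equation}\label{fL}
f=c_0\lambar\quad\text{at continuity points of }\lambar.
\end{equation}
Combine this with Lemma \ref{small}(ii). Either $L\equiv0$ and $f\equiv c_0$, or $\Pi_L\ne0$ and $f$ is not constant. In both cases $f$ and $\lambar$ are positive everywhere. Since this holds for all limits,
\begin{equation}\label{hPi}
h(x)=O(\pibar(x)),\quad\text{as }x\dto0.
\end{equation}

We assume Case B for the rest of this subsection. The argument depends on whether or not the following holds:
\begin{equation}\label{poly}
\Fbar(y)\ge y^{-1/\beta}\quad\text{for some }\beta>0\text{ and all large }y.
\end{equation}
We use repeatedly an elementary fact, proved by iteration. If $G$ is positive and monotone, $k>1$ and $c>0$, then as $y\to\infty$,
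\begin{equation}\label{growth}
\limsup\frac{G(ky)}{G(y)}\le c\ \Rightarrow\ \limsup\frac{\log G(y)}{\log y}\le\frac{\log c}{\log k}.
\end{equation}
The same holds with $\liminf$ and $\ge$ throughout.

\begin{lemma}\label{harnack}
If some limit has $L$ not monotone, then \eqref{poly} holds.
\end{lemma}

\pf{Lemma \ref{harnack}}
Since neither $L$ nor $-L$ is a subordinator, $L_1$ takes both signs with positive probability (Sato (1999), Theorem 24.11). Choose $0<a<a'$ with $\PP(a<\pm L_1<a')>0$ for both signs. Let $U_t$ be the smallest mark of $X^n$ up to time $t$, with $U_0=\infty$, and put
\[
q_n(t,x):=\EE\big[(U_t\wedge1)^r;\,|X^n_t|\le x\big].
\]
By \eqref{pos} there is $c\in(0,1)$ such that $\EE[(U_1\wedge1)^r;\,a<\pm X_1^n<a']\ge c$ for large $n$.

Let $x\ge a'$. A step towards the origin of length in $(a,a')$ takes any point of $[-x-a,x+a]$ into $[-x,x]$. Also $u\wedge v\wedge1\ge(u\wedge1)(v\wedge1)$. Independence of increments therefore gives, for $t\in\N_0$,
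\begin{equation}\label{qn}
q_n(t+1,x)\ge c\,q_n(t,x+a),\quad\text{and hence}\quad q_n(t,x)\ge c^t.
\end{equation}
Take $M\ge1$ with $e^{-M/2}\le c$. For $t\in\N$ the Cauchy--Schwarz inequality gives $\EE[U_t^r;U_t>M]\le\sqrt{(2r)!}\,c^t$. So by \eqref{eq:tilt} and \eqref{qn},
\[
q_n(t,x)\le r!\,t^{-r}p_n(t,x)\le\big(M^r+\sqrt{(2r)!}\big)q_n(t,x).
\]
Consequently $p_n(t,x+a)\le Cp_n(t+1,x)$ and $p_n(t,x)\ge c^t/r!$. By \eqref{sand}, $\Fbar$ is positive everywhere and
\[
\Fbar(tf(x+a))\le C\,\PP(Y\ge(t+1)f(x))\le C\,\Fbar(tf(x)),\qquad t\in\N.
\]
By Lemma \ref{small}(ii) we can choose $x\ge a'$ with $f(x+a)<f(x)$. If $1<k<f(x)/f(x+a)$, monotonicity gives $\Fbar(y)\le C\Fbar(ky)$ for all large $y$. Now \eqref{poly} follows from the $\liminf$ form of \eqref{growth}.\halmos

\medskip
The next lemma is a ratio limit theorem in the manner of Chung and Erd\H os (1951). Its proof is arranged so that neither trimming nor cancellation among remote jumps affects it.

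\begin{lemma}\label{ratio}
Assume \eqref{poly}. Every limit with $L\not\equiv0$ satisfies $f(x)=O(x^{-\beta})$ as $x\to\infty$. If also $f(0+)=\infty$, then $f(x)=f(1)x^{-\alpha}$, where $\alpha>0$ depends only on $F$.
\end{lemma}

\pf{Lemma \ref{ratio}}
Let $y_0\ne0$ be in the support of $\Pi_L$, and put $d=|y_0|$. Write $J^\veps$ for the closed $\veps$-neighbourhood of an interval $J$. We claim that for $m\in\mathbb Z$ and $\veps>0$ there are $\delta,t_0,n_0>0$ such that
\begin{equation}\label{shift}
\PP(W^n_t\in J)\le(1+\veps)\,\PP\big(W_t^n\in(J+my_0)^\veps\big)+e^{-\delta t}
\end{equation}
for all $t\ge t_0$, $n\ge n_0$ and all $J$.

Take $0<\eta<d/2$ with $|m|\eta<\veps$, and let $E=(y_0-\eta,y_0+\eta)$. For large $n$, $\Pi_n(E)$ lies between two positive constants. The jumps of $X^n$ in $E$ up to time $t$ have sum $C_N$, where $N$ is Poisson with mean $t\Pi_n(E)$ and $(C_k)$ is an independent random walk with steps in $E$. Let $R$ be the $r$-trimmed value at time $t$ of $X^n$ with these jumps deleted. It is independent of $N$ and $(C_k)$. We have $W_t^n=R+C_N$ unless fewer than $r$ jumps have modulus above $d+\eta$. Since $\lambar>0$, this exception has probability exponentially small in $t$.

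For $k\ge|m|$ we have $|C_{k+m}-C_k-my_0|\le\veps$, so
\[
\PP(R+C_k\in J)\le\PP\big(R+C_{k+m}\in(J+my_0)^\veps\big).
\]
For small $\veps'>0$ and large $t$, we have $\PP(N=k)\le(1+\veps)\PP(N=k+m)$ whenever $|k/\EE N-1|\le\veps'$. The remaining $k$ have exponentially small total probability. Summing over $k$ proves \eqref{shift}.

Next we show that, for $x_1>d$ and $x_2>0$,
\begin{equation}\label{eq:ratio}
\liminf_{t\to\infty}\frac{\Fbar(tf(x_2))}{\Fbar(tf(x_1))}\ge\frac{2x_2-d}{2x_1+d}.
\end{equation}
Take non-exceptional times $s_j\to\infty$ along which the lower limit is attained. Then take $n_j\to\infty$ so fast that $p_{n_j}(s_j,x_i)\sim\Fbar(s_jf(x_i))$ for $i=1,2$. Define
\[
\mu_j:=\PP(W^{n_j}_{s_j}\in\cdot\,)/\Fbar(s_jf(x_1)),
\]
so that $\mu_j[-x_1,x_1]\to1$. By \eqref{poly}, the error term in \eqref{shift} remains negligible after this normalisation. Any interval of length $d$ can be moved into $[-d,d]$ by a multiple of $y_0$. So \eqref{shift} shows that the $\mu_j$ are locally bounded. It also shows that any vague subsequential limit $\mu$ satisfies $\mu(J)\le\mu(J+my_0)$ for all compact intervals $J$ and all $m$. Thus $\mu$ has period $d$. With $\mu_0:=\mu[0,d)$ we get
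\[
1\le\mu[-x_1,x_1]\le(2x_1/d+1)\mu_0,\qquad\mu(-x_2,x_2)\ge(2x_2/d-1)\mu_0,
\]
and \eqref{eq:ratio} follows.

Fix $x_1>d$, and let $x_2$ be so large that the righthand side $c$ of \eqref{eq:ratio} exceeds $1$. With $k=f(x_1)/f(x_2)$ we have $\limsup\Fbar(ky)/\Fbar(y)\le1/c$. So $k>1$, and \eqref{poly} and \eqref{growth} give $k\ge c^\beta$. This proves $f(x)=O(x^{-\beta})$.

If $f(0+)=\infty$, then $\Pi_L$ is infinite by \eqref{fL}, so $d$ may be taken arbitrarily small. Using \eqref{eq:ratio} with $x_1,x_2$ in both orders, we see that the ratio there converges to $x_2/x_1$. For $x_2>x_1$ it follows that $f(x_1)>f(x_2)$ and, by \eqref{growth}, that
\[
\lim_{y\to\infty}\frac{\log\Fbar(y)}{\log y}=-\frac{\log(x_2/x_1)}{\log(f(x_1)/f(x_2))}.
\]
The lefthand side depends only on $F$. Calling it $-1/\alpha$ completes the proof.\halmos

\begin{lemma}\label{mono}
Assume \eqref{poly} fails. Every limit with $L\not\equiv0$ satisfies $f(x)=f(1)x^{-\alpha}$, where $\alpha>0$ depends only on $F$.
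\end{lemma}

\pf{Lemma \ref{mono}}
By Lemma \ref{harnack}, $L$ is monotone in every limit. Replacing $X$ by $-X$ if necessary, we may assume that the given $L$ is a subordinator.

\smallskip\noindent\emph{Step 1: remote jumps do not cancel.}
Fix $K>1$ and let $J(x)=[x/K,K^2x]$. No limit has jumps of both signs. Together with \eqref{hPi} this gives
\begin{equation}\label{onesign}
\Pi(J(x))\wedge\Pi(-J(x))=o(\pibar(x)),\quad\text{as }x\dto0.
\end{equation}
It follows that
\[
\veps_n:=\sup_{x\ge1}\big(\Pi_n(J(x))\wedge\Pi_n(-J(x))\big)\to0.
\]
Indeed, fix a small $x_0$. For $xx_n\le x_0$ use \eqref{onesign} and $t_n\pibar(x_n)\le1$, and for $xx_n>x_0$ use $t_n\to0$.

Consider pairs of jumps of $X^n$ up to time $t$ having opposite signs, and moduli above $1$ and within a factor $K$ of each other. The expected number of such pairs is at most
\[
t^2\sum_{j\ge0}\Pi_n(J(K^j))\,\Pi_n(-J(K^j))\le4t^2\veps_n\pibar_n(1/(2K))\to0.
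\]
If there is no such pair, and the number of remote jumps is between $1$ and $K/2$, their sum has modulus at least $M_n/2$. The number of remote jumps is tight, so is $L^n_t$, and $K$ is arbitrary. Therefore
\begin{equation}\label{nocancel}
\limsup_n\PP(|X^n_t|\le x)\le e^{-\kappa t}\PP(L_t\le x).
\end{equation}

\smallskip\noindent\emph{Step 2: removing the trimming.}
For each $\veps\in(0,1)$ and non-exceptional $t$,
\begin{equation}\label{twosided}
e^{-\kappa t}\PP(L_t<x)\le\Fbar(tf(x))\le C_\veps\big(e^{-\kappa t}\PP(L_t\le x)\big)^{1-\veps},
\end{equation}
where $C_\veps$ depends only on $\veps$ and $r$. The upper bound follows from \eqref{eq:tilt}, H\"older's inequality and \eqref{nocancel}. For the lower bound, realise $L^n\to L$ almost surely. Any $r$ jumps of $L^n$ up to time $t$ then have sum in $[-o(1),L_t+o(1)]$. So $|W^n_t|\le L_t+o(1)$ when there is no remote jump, and the lower bound follows.

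Suppose $L$ had drift $d_L>0$. Then \eqref{twosided} would give $\Fbar(tf(x))=0$ for $t>x/d_L$. So $f(x)\ge y d_L/x$ for any $y>0$ with $\Fbar(y)>0$. By \eqref{fL}, this contradicts $\int_0^1\pibar_L(x)\rmd x<\infty$. Hence $L$ is driftless.

\smallskip\noindent\emph{Step 3: lower tails.}
We need a rough form of the estimates of Jain and Pruitt (1987). Put $H=-\log\Fbar$ and
\[
\Phi(\theta)=\kappa+\int(1-e^{-\theta y})\Pi_L(\rmd y),\qquad I(a)=\sup_{\theta\ge0}(\Phi(\theta)-\theta a).
\]
As $a\dto0$, $I(a)$ increases to $\Phi(\infty)>0$. We claim that, for $0<x'<x$ and $t\to\infty$,
\begin{equation}\label{LD}
(1-o(1))\,tI(x/t)\le H(tf(x))\le(1+o(1))\,tI(x'/t).
\end{equation}
The first inequality follows from \eqref{twosided} and Chernoff's bound.

For the second, take $t$ large and choose $\theta>0$ with $t\Phi'(\theta)=x'$. Put $v=tI(x'/t)=t(\Phi(\theta)-\theta\Phi'(\theta))$, so that $v\to\infty$. Let $\widetilde\PP$ have density proportional to $e^{-\theta L_t}$ with respect to $\PP$. Then
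\[
e^{-\kappa t}\PP(L_t<x)=e^{-v}\,\widetilde\EE\big[e^{\theta(L_t-x')};\,L_t<x\big].
\]
Under $\widetilde\PP$, $L_t$ has mean $x'$. The variance of $\theta L_t$ is at most $2v$, because $z^2e^{-z}\le2(1-e^{-z}-ze^{-z})$ for $z\ge0$. Let $2\eta=1-x'/x$. The Markov and Chebyshev inequalities give
\[
\widetilde\PP(L_t<x)\ge2\eta,\qquad\widetilde\PP\big(\theta(L_t-x')<-\sqrt{2v/\eta}\,\big)\le\eta.
\]
So $e^{-\kappa t}\PP(L_t<x)\ge\eta\exp(-v-\sqrt{2v/\eta})$. With \eqref{twosided} this proves \eqref{LD}, and shows that $H$ is finite.

\smallskip\noindent\emph{Step 4: scaling.}
Let $x_1,x_2>0$ and $0<c<x_2/x_1$. Apply the upper bound in \eqref{LD} at time $ct$ with $x=x_2$ and $x'=cx_1$. Then apply the lower bound at time $t$ with $x=x_1$. This gives
\begin{equation}\label{scale}
H(ctf(x_2))\le(c+o(1))H(tf(x_1)).
\end{equation}
Now let $\ell=x_2/x_1>1$ and $k=\ell f(x_2)/f(x_1)$. By \eqref{scale}, and by \eqref{scale} with $x_1,x_2$ interchanged,
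\[
\limsup_{y\to\infty}\frac{H(kcy/\ell)}{H(y)}\le c\quad(c<\ell),\qquad
\liminf_{y\to\infty}\frac{H(kcy/\ell)}{H(y)}\ge c\quad(c>\ell).
\]
The second relation forces $k\ge1$. Apply \eqref{growth} and let $c\to\ell$, using only the second relation if $k=1$. We obtain
\[
\rho:=\lim_{y\to\infty}\frac{\log H(y)}{\log y}=\frac{\log\ell}{\log k}\in(0,\infty].
\]
Hence $k=\ell^{1/\rho}$, that is, $f(x)=f(1)x^{-\alpha}$ with $\alpha=1-1/\rho$. This depends only on $F$, and is positive because $f$ is nonincreasing and not constant.\halmos

\pf{Proposition \ref{RV}}
Only Case B remains. By Lemmas \ref{ratio} and \ref{mono} there is $\beta>0$ such that every nonconstant $f$ is $O(x^{-\beta})$ at infinity. Moreover, all $f$ with $f(0+)=\infty$ are multiples of one power $x^{-\alpha}$. So it suffices to show that, if $g$ is not slowly varying, every limit has $f(0+)=\infty$.

Suppose $g$ is not slowly varying. Choose $k\in(1,2^\beta)$ such that $g(x)>kg(2x)$ for arbitrarily small $x$. Suppose also that some limit has $f(0+)<\infty$. A diagonal argument gives $z_n\to0$ with $g(z_nx)/g(z_n)\to1$ for every $x>0$. Let
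\[
w_n:=\sup\{x\le z_n:\ g(x)>kg(2x)\}.
\]
Then $w_n/z_n\to0$. Choose $x_n\in(w_n/2,w_n]$ with $g(x_n)>kg(2x_n)$, and take a limit along a subsequence of $(x_n)$. Its function $\tilde f$ satisfies $\tilde f(1)\ge k\tilde f(2)$, and $\tilde f(x)\le k\tilde f(2x)$ for $x\ge2$. So $\tilde f$ is not constant, yet $\tilde f(2^j)\ge k^{1-j}\tilde f(2)>0$ for all $j\in\N$. Since $k<2^\beta$, this contradicts $\tilde f(x)=O(x^{-\beta})$.\halmos

\subsection{Identification of the limit}
Regular variation of $g$ says nothing yet about the signs of the jumps or about the drift. These are recovered by the next proposition.

\begin{Prop}\label{ident}
Fix $\alpha>0$, $C\ge0$ and a random variable $V\in(0,\infty)$. Let $\mathcal S$ be the class of L\'evy processes $S$ with two-sided tail $Cx^{-\alpha}$ such that $|\tr S_t|\eqdr t^{1/\alpha}V$ for all $t>0$. If $S\in\mathcal S$, then $S$ is strictly $\alpha$-stable, and every member of $\mathcal S$ has the law of $S$ or of $-S$.
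\end{Prop}

\pf{Proposition \ref{ident}}
If $C=0$, then $S$ is a Brownian motion with drift, and $\sigma_S^2t+\gamma_S^2t^2=t^{2/\alpha}\EE V^2$ for all $t$. So either $\alpha=2$ and $\gamma_S=0$, or $\alpha=1$ and $\sigma_S=0$. In both cases $\EE V^2$ determines $S$ up to sign.

Let $C>0$, so that $\alpha<2$. As $t\dto0$ we have $S_t/\sqrt t\todr N(0,\sigma_S^2)$, while the largest jump and $t^{1/\alpha}V$ are both $o(\sqrt t)$ in probability. Hence $\sigma_S=0$. Write $\EE e^{\rmi\theta S_t}=e^{-t\Psi(\theta)}$. Then $\operatorname{Re}\Psi$ is a multiple of $|\theta|^\alpha$ determined by $C$ and $\alpha$. Note also that $\mathcal S$ is closed under the maps $S\mapsto S^c:=(c^{-1/\alpha}S_{ct})_{t\ge0}$, $c>0$.

Suppose $r=0$. The formula $\EE\cos\theta S_t=e^{-t\operatorname{Re}\Psi(\theta)}\cos(t\operatorname{Im}\Psi(\theta))$ shows that $|\operatorname{Im}\Psi|$ is the same for all members of $\mathcal S$. Comparing $S$ with $S^c$ shows that it is a multiple of $|\theta|^\alpha$. As $\operatorname{Im}\Psi$ is continuous and odd, the result follows.

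Suppose $r\ge1$. Let $m(x)$ be the mean at time $1$ of $S$ without its jumps of modulus above $x$. We show that $m^2$ is the same for all members of $\mathcal S$. For $u>0$ put $x_u=(C/u)^{1/\alpha}$, and let $\Psi_u$ be the exponent of $S$ without its jumps of modulus above $x_u$. Define real $v=v(u,\theta)$ and $w=w(u,\theta)$ by
\[
v+\rmi w:=u+\Psi_u(\theta)=\Psi(\theta)+\int_{|y|>x_u}e^{\rmi\theta y}\,\Pi_S(\rmd y).
\]
Then $v\ge u$ and $|v+\rmi w|\le u+|\Psi(\theta)|$, and $v$ is the same for all members of $\mathcal S$. Conditioning on the $r$th smallest mark gives
\[
\EE\cos(\theta\,\tr S_t)=\frac{t^r}{(r-1)!}\int_0^\infty u^{r-1}e^{-tv}\cos(tw)\,\rmd u.
\]
Therefore the function
\begin{align*}
G(t,\theta)&:=\int_0^\infty u^{r-1}e^{-tv}\,\frac{1-\cos tw}{t^2}\,\rmd u\\
&\phantom{:}=\int_0^\infty\!\!\int_0^1u^{r-1}w^2(1-s)\operatorname{Re}e^{-t(v+\rmi sw)}\,\rmd s\,\rmd u
\end{align*}
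is also the same for all members of $\mathcal S$.

We would like to divide by $\theta^2$ and let $\theta\to0$, but the limit may diverge at $u=0$. So we first differentiate $k$ times in $t$, which the bounds on $v$ and $w$ permit:
\[
(-\partial_t)^kG=\int_0^\infty\!\!\int_0^1u^{r-1}w^2(1-s)\operatorname{Re}\big[(v+\rmi sw)^ke^{-t(v+\rmi sw)}\big]\rmd s\,\rmd u.
\]
As $\theta\to0$ we have $\Psi(\theta)=O(|\theta|^{(\alpha\wedge1)/2})$. The range $u\le|\Psi(\theta)|$ contributes $O(|\Psi(\theta)|^{r+k+2})$, which is $o(\theta^2)$ if $k$ is large.

On the range $u>|\Psi(\theta)|$ we have $|v+\rmi sw|\le2u$. Also, for $|\theta|\le1$,
\[
|w/\theta|\le|m(x_u)|+\int_{|y|\le x_u}y^2\,\Pi_S(\rmd y)\le C'(u^{-2/\alpha}+u^{2/\alpha}).
\]
For fixed $u$ we have $v\to u$ and $w/\theta\to-m(x_u)$. So for large $k$, depending only on $\alpha$, dominated convergence gives
\[
\lim_{\theta\to0}\theta^{-2}(-\partial_t)^kG(t,\theta)=\frac12\int_0^\infty u^{r+k-1}m(x_u)^2e^{-tu}\,\rmd u,\qquad t>0.
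\]
The function $m$ is continuous, since $\Pi_S$ has no atoms. By uniqueness of Laplace transforms, $m^2$ is the same for all members of $\mathcal S$.

The truncated mean of $S^c$ is $c^{1-1/\alpha}m(c^{1/\alpha}x)$. Hence $m(x)^2=m(1)^2x^{2-2\alpha}$, and by continuity $m(x)=m(1)x^{1-\alpha}$. The function $m$ and the two-sided tail determine the triplet, because
\[
m(x')-m(x)=\int_{x<|y|\le x'}y\,\Pi_S(\rmd y),\qquad x<x'.
\]
Thus $S^c$ has the law of $S$ for every $c$, which means that $S$ is strictly stable. Finally, $m(1)$ is determined up to sign, and changing its sign replaces $S$ by $-S$.\halmos

\pf{Theorem \ref{th1}, (a)$\Rightarrow$(c)}
Let $\alpha$ be as in Proposition \ref{RV}.

Suppose $\alpha=0$. Every limit has $f$ constant, so $L\equiv0$, $\kappa=1$ and $f\equiv c_0$. Hence, as $x\dto0$,
\[
g(x)\sim c_0h(x),\qquad\pibar(yx)\sim h(x)\ \ (y>0),\qquad|\gamma_x|+\sigma^2x^{-2}=o(h(x)).
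\]
So $\pibar$ is slowly varying and $g\sim c_0\pibar$. Since $x\pibar(x)\to0$, we get $\sigma=0$ and $x\gamma_x\to0$. Slow variation also gives $\int(1\wedge|y|)\Pi(\rmd y)<\infty$, so $X$ has bounded variation. If $d_X$ is its drift, then $x\gamma_x=d_X+\int x\tau(y/x)\Pi(\rmd y)\to d_X$. Thus $d_X=0$, and $(D_0)$ holds.

Suppose $\alpha>0$. Choose a continuous function $b_t$ with $tg(b_t)\to1$. By \eqref{hyp} and \eqref{gy},
\begin{equation}\label{lin}
|\tr X_t|/b_t\todr V:=Y^{-1/\alpha}.
\end{equation}
Given $s_n\dto0$, take a limit along a subsequence of $x_n=b_{s_n}$. Then $t_n/s_n\to f(1)\in(0,\infty)$. We have $\kappa=0$: this is assumed in Case A, and follows from \eqref{fL} and $f(\infty)=0$ in Case B. So along the subsequence $X_{s_n\cdot}/b_{s_n}$ converges to the L\'evy process $S_t=L_{t/f(1)}$. Its two-sided tail is $Cx^{-\alpha}$, where $C=0$ in Case A and $C=1/c_0$ in Case B.

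The nonzero jumps of $S$ have distinct moduli. By Lemma \ref{cont} and \eqref{lin}, $|\tr S_t|\eqdr t^{1/\alpha}V$ for all $t$. By Proposition \ref{ident}, $S$ is strictly stable, and every subsequential limit of $X_t/b_t$ has the law of $S_1$ or of $-S_1$.

If $S_1$ is symmetric, convergence follows. Otherwise choose $\theta$ with $\EE\sin\theta S_1\ne0$. The continuous function $t\mapsto\EE\sin(\theta X_t/b_t)$ has no limit points at $0$ other than $\pm\EE\sin\theta S_1$. By the intermediate value theorem only one of them occurs. So $X_t/b_t$ converges, $(D_\alpha)$ holds, and $g$ is a multiple of an admissible function. As (b)$\Rightarrow$(a) is trivial, the proof of Theorem \ref{th1} is complete.\halmos

\section{Large Times and Random Walks}\label{s7}
The argument of Section \ref{s6} also yields a converse to the theorem of Darling (1952).

\begin{thm}\label{th7}
Let $\eta_1,\eta_2,\ldots$ be i.i.d.\ real random variables with partial sums $\Sigma_n$. Let $\tr\Sigma_n$ be $\Sigma_n$ without its $r$ largest terms in modulus, ties being broken at random. Suppose that, for some $r\in\N_0$ and some nonincreasing $g$, $n\,g(|\tr\Sigma_n|)$ converges in distribution to a random variable with values in $(0,\infty)$. Then either $\PP(|\eta_1|>x)$ is slowly varying at infinity, or $\Sigma_n/b_n$ converges in distribution, for some $b_n>0$, to a strictly stable variable which is not identically zero.
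\end{thm}

\pf{Theorem \ref{th7}}
Let $N$ be an independent unit rate Poisson process, and put $X_t=\Sigma_{N_t}$. Then $X\not\equiv0$, $\pibar(x)=\PP(|\eta_1|>x)$, and \eqref{hyp} holds as $t\to\infty$. Lemmas \ref{cont} and \ref{tilt} do not require infinite activity. In Section \ref{s6} that assumption served only to give $t_n\to0$.

Repeat that section with $x_n\to\infty$. Since $0<h(x)\to0$ as $x\to\infty$, we now have $t_n\to\infty$. The processes $X^n$ are normalised as before, and \eqref{sand} holds. Only two arguments refer to the direction of the limit. In Step 1 of Lemma \ref{mono}, \eqref{onesign} now holds as $x\to\infty$, and gives $\veps_n\to0$ at once. In the proof of Proposition \ref{RV}, $g(x)>kg(2x)$ holds for arbitrarily large $x$, and $z_n\to\infty$; so $w_n\to\infty$ and $w_n/z_n\to0$, as required.

We conclude that either $\pibar$ is slowly varying at infinity, or $X_t/b_t$ converges to a nonzero strictly stable variable, with exponent $\Psi$ say. In the second case $n(1-\EE e^{\rmi\theta\eta_1/b_n})\to\Psi(\theta)$, so $\Sigma_n/b_n$ has the same limit.\halmos

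\end{document}
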